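\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\DeclareMathOperator{\ID}{ID}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The injective dimension of the algebraic model for\\ rational $G$-spectra, for every profinite $G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

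\begin{document}
\maketitle

\begin{abstract}
We calculate the injective dimension of the category of rational $G$-Mackey functors, or equivalently of Weyl-$G$-sheaves, for every profinite group $G$. It is $0$ if $G$ is finite, $n+1$ if $G$ has exactly $\aleph_n$ open subgroups ($n<\omega$), and infinite otherwise. It is always attained by the Burnside functor. This corrects the formula in terms of Cantor--Bendixson rank stated by Sugrue and by Barnes and Sugrue, and disproves their conjecture on the remaining case. We also characterise the projective dimension of an arbitrary rational Mackey functor, and express that of a simple one in terms of a Frattini subgroup.
\end{abstract}

\section*{Introduction}

\subsection*{The algebraic model and its dimension}

Let $G$ be a profinite group and $SG$ its space of closed subgroups. A Weyl-$G$-sheaf is a $G$-equivariant sheaf of $\Q$-modules on $SG$ for which each subgroup $H$ acts trivially on the stalk at $H$. Sugrue \cite[Chapters 3 and 6]{Sug} and Barnes and Sugrue \cite{BSm,BSs} proved that Weyl-$G$-sheaves are equivalent to rational $G$-Mackey functors, and that the derived category of either is the homotopy category of rational $G$-spectra. Balchin, Barnes and Barthel \cite{BBB} have since made this model symmetric monoidal.

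The injective dimension of the abelian category controls how hard it is to calculate maps of $G$-spectra from their homotopy groups. According to \cite[Theorem 8.2.8]{Sug} and \cite[Section 5]{BSs}, this dimension is $r-1$ when $SG$ is scattered of finite Cantor--Bendixson rank $r$, and is infinite when the rank is infinite. When the rank is finite and the perfect hull is non-empty, the dimension is conjectured to be infinite; see \cite[Section 5]{BSs} and, for ordinary sheaves, \cite[Conjecture 7.3.12]{Sug}. We will see that $r-1$ is only an upper bound, that the conjecture is false, and that a different invariant gives the answer for all $G$. The equivalences of the previous paragraph are not affected.

\subsection*{Main Results}

Write $w(G)$ for the number of open subgroups of $G$. For infinite $G$ this is the weight of the underlying space. For a cardinal $\kappa$ put
\[
d(\kappa)=\begin{cases}0&\text{if $\kappa$ is finite,}\\ n+1&\text{if $\kappa=\aleph_n$ with $0\le n<\omega$,}\\ \infty&\text{if $\kappa\geq\aleph_\omega$.}\end{cases}
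\]
The following is Theorem \ref{main}. No set-theoretic hypothesis beyond ZFC is used.

\begin{mainthm}\label{A}
For every profinite group $G$, the category of Weyl-$G$-sheaves, and hence that of rational $G$-Mackey functors, has injective dimension $d(w(G))$. This is also the injective dimension of the rational Burnside Mackey functor.
\end{mainthm}

The same number is the dimension of $G$-sheaves on $SG$, of ordinary sheaves on $SG$, and of modules over the rational Burnside ring. As a consequence, all rational $G$-spectra split into Eilenberg--Mac Lane spectra precisely when $G$ is second countable (Corollary \ref{spectra}).

We then pass from the category to its individual objects. The next two results are Theorem \ref{filt} (with Corollary \ref{fg}) and Theorem \ref{simple}.

\begin{mainthm}\label{B}
Let $G$ be any profinite group and $0\le n<\omega$. A rational $G$-Mackey functor has projective dimension at most $n+1$ if and only if it is a transfinite extension of Mackey functors with at most $\aleph_n$ generators and relations. A finitely generated one has projective dimension $d(\rho)$, where $\rho$ is the least number of relations needed to present it.
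\end{mainthm}

\begin{mainthm}\label{C}
Every simple Weyl-$G$-sheaf is concentrated on the conjugacy class of one closed subgroup $H$. Its projective dimension is $d(\nu)$, where $\nu$ is the number of open subgroups of $G$ containing the Frattini subgroup of $H$.
\end{mainthm}

\subsection*{Methods and earlier work}

Sheaves on a profinite space are modules over a von Neumann regular ring. Such a ring is hereditary if it is countable, by Kaplansky \cite{Kap}, and has global dimension at most $n+1$ if it has cardinality $\aleph_n$, by Osofsky \cite{Oso}. Section \ref{s:upper} adapts these classical arguments to equivariant sheaves. Pierce \cite{Pie} showed that free Boolean rings attain the bound. Aoki \cite{Aok} found an explicit non-zero class in the top degree, on a space considered earlier by Wiegand, and Proposition \ref{aoki} is his calculation with rational coefficients.

For a general profinite space the cardinality bound is far from sharp (Example \ref{spaces}), so lower bounds must use the group. The new ingredient is Theorem \ref{cube}: for $\kappa$ regular and uncountable, \emph{every} closed subset of $SG$ which is not an intersection of fewer than $\kappa$ clopen sets meets some embedded cube $\{0,1\}^\kappa$ in exactly one point. This supplies the lower bounds in all three theorems. Theorem \ref{B} also uses the standard technique of filtering a free resolution by small subresolutions; compare the theory for valuation domains in \cite{FS}.

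\section{Basic Definitions}

This section rewrites equivariant sheaves as modules and provides enough projective objects.

\subsection{Sheaves as modules}

For a profinite space $X$, let $C(X)$ be the ring of locally constant functions $X\to\Q$. Global sections give an equivalence from sheaves of $\Q$-modules on $X$ to $C(X)$-modules. The ring $C(X)$ is von Neumann regular. Hence all its modules are flat, finitely generated submodules of projective modules are direct summands, and finitely presented modules are projective \cite[Chapter 1]{Goo}. For a continuous map $g\colon Y\to X$ of profinite spaces, the functor $g^*=C(Y)\otimes_{C(X)}-$ is therefore exact and preserves projectives. On stalks, $(g^*M)_y=M_{g(y)}$.

\begin{definition}
For a closed set $Z\subseteq X$, let $\chi(Z)$ be the least size of a family of clopen sets with intersection $Z$. The \textbf{support} of an element $m$ of a $C(X)$-module is the closed set $\supp m=\{x\mid m_x\neq0\}$.
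\end{definition}

The ideal $I_Z$ of functions vanishing on $Z$ is generated by $\chi(Z)$ idempotents, and $C(X)/I_Z=C(Z)$. The annihilator of $m$ is $I_{\supp m}$. Elements of free modules, and hence of projective modules, have clopen support.

Suppose a profinite group $\Gamma$ acts continuously on $X$. A $\Gamma$-sheaf on $X$ is the same as a $C(X)$-module $M$ with a $\Gamma$-action which satisfies $\gamma(cm)=(\gamma c)(\gamma m)$ and has open stabilisers. Indeed, sections over a compact space have open stabilisers \cite[Section 4.3]{Sug}, and conversely open stabilisers make the action $(\gamma,m_x)\mapsto(\gamma m)_{\gamma x}$ on the sheaf space continuous.

Throughout, $C=C(X)$ and $\cA$ is one of the following categories:
\begin{itemize}
\item $\Gamma$-sheaves on a profinite $\Gamma$-space $X$;
\item Weyl-$G$-sheaves, in which case $\Gamma=G$ and $X=SG$.
\end{itemize}
We say that $\cA$ is \textbf{over $SG$} if $X=SG$ and $\Gamma$ is either trivial or $G$ acting by conjugation. In every case kernels and colimits are those of the underlying $C$-modules, and the constant sheaf $C$ is an object of $\cA$.

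The equivalence from Weyl-$G$-sheaves to rational Mackey functors sends $E$ to the functor $H\mapsto E(SH)^H$; see \cite{BSm}. It sends $C$ to the rational Burnside functor $H\mapsto C(SH/H)$. We use this equivalence only to translate statements.

\subsection{Projective objects}

\begin{definition}
An object of $\cA$ is \textbf{small} if it is finitely generated and projective as a $C$-module. It is \textbf{free} if it is a direct sum of small objects. For an infinite cardinal $\kappa$, an object is \textbf{$\kappa$-generated} if its underlying module has at most $\kappa$ generators, and \textbf{$\kappa$-presented} if that module has a presentation with at most $\kappa$ generators and relations.
\end{definition}

\begin{lemma}\label{proj}
Small objects are projective in $\cA$. Every element of an object $M$ lies in the image of a map from a small object. In particular, projective objects of $\cA$ are projective as $C$-modules.
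\end{lemma}

\begin{proof}
Let $P$ be small, with generators $p_1,\dots,p_k$. A map $\varphi\in\Hom_C(P,M)$ is fixed by any open subgroup which fixes all the $p_i$ and $\varphi(p_i)$. So $\Hom_C(P,-)$ is an exact functor to discrete $\Q[\Gamma]$-modules. Taking fixed points of such modules is exact, by averaging over finite quotients. Hence $\Hom_\cA(P,-)=\Hom_C(P,-)^\Gamma$ is exact.

Given $m\in M$, let $V$ be the $\Q$-span of its orbit. This is finite dimensional and fixed by an open normal subgroup $N$. The object $P=C\otimes_\Q V$, with the diagonal action, is small, and multiplication $\pi\colon P\to M$ has $m$ in its image. In the Weyl case we must cut $P$ down. Let $e_H$ be the operator on $P_H=V$ which averages over $HN/N$. It is locally constant in $H$, and $ge_Hg^{-1}=e_{gHg^{-1}}$. These operators therefore define an equivariant idempotent $e$ on $P$, and $eP$ is a small Weyl-$G$-sheaf. As $H$ acts trivially on $M_H$ we have $\pi e=\pi$, so $m\in\pi(eP)$.

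Finally, a projective object is a summand of a free one.
\end{proof}

Thus $\cA$ is a Grothendieck category with enough projectives. Its injective dimension $\ID(\cA)$ is the supremum of the degrees in which $\Ext_\cA$ is non-zero, and so is also the supremum of the projective dimensions $\pd M$.

Since orbits of elements are finite, the subobject generated by finitely many elements is a finitely generated module. Recall also that a surjection from a $\kappa$-generated module to a $\kappa$-presented one has $\kappa$-generated kernel. By Lemma \ref{proj}, the small objects are then exactly the finitely generated projectives of $\cA$, and an object is $\kappa$-presented exactly when it is the cokernel of a map between sums of at most $\kappa$ of them. So under the equivalence our notion agrees with the usual one for Mackey functors.

\section{Resolutions of Equivariant Sheaves}\label{s:upper}

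Here we bound projective dimension by the size of a presentation. The space $X$ is arbitrary. A \textbf{filtration} of $M$ is a well-ordered increasing chain of subobjects $M_\alpha$ from $0$ to $M$, with unions at limit ordinals. Its \textbf{factors} are the $M_{\alpha+1}/M_\alpha$, and we call $M$ a transfinite extension of them. By adjoining one element at a time, every object has a filtration with finitely generated factors.

\begin{lemma}[Auslander \cite{Aus}]\label{aus}
If $M$ has a filtration whose factors have projective dimension at most $n$, then $\pd M\le n$.
\end{lemma}

\begin{proof}
The horseshoe lemma extends a projective resolution of $M_\alpha$ of length at most $n$ to one of $M_{\alpha+1}$, by adding a projective summand in each degree. At limit ordinals take the union. It is exact, and its terms are direct sums of projectives.
\end{proof}

\begin{lemma}\label{pres}
Let $\kappa$ be infinite. If $M$ is $\kappa$-generated and $\chi(\supp m)\le\kappa$ for all $m\in M$, then $M$ is $\kappa$-presented.
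\end{lemma}

\begin{proof}
Choose a $\Q$-subspace $V$ of cardinality at most $\kappa$ which generates $M$. Each element of the free module $C\otimes_\Q V$ has the form $\sum e_i\otimes v_i$ with the $e_i$ orthogonal idempotents. It maps to zero in $M$ exactly when every $e_iv_i$ is zero. So the kernel of $C\otimes_\Q V\to M$ is $\sum_{v\in V}I_{\supp v}\otimes v$, which is $\kappa$-generated.
\end{proof}

\begin{proposition}\label{upper}
For $0\le n<\omega$, an $\aleph_n$-presented object of $\cA$ has projective dimension at most $n+1$.
\end{proposition}

\begin{proof}
We use induction on $n$. Write the object as $F/K$, with $F$ free and $K$ generated by elements $k_\alpha$ for $\alpha<\omega_n$. Filter $K$ by the subobjects $K_\alpha$ generated by the $k_\beta$ with $\beta<\alpha$.

If $n=0$, each $K_\alpha$ with $\alpha<\omega$ is a finitely generated submodule of $F$, hence a module summand. So $K_{\alpha+1}/K_\alpha$ is small. If $n>0$, each $K_\alpha$ with $\alpha<\omega_n$ is $\aleph_{n-1}$-generated and its elements have clopen support. By Lemma \ref{pres}, $K_{\alpha+1}$ is $\aleph_{n-1}$-presented, and so is $K_{\alpha+1}/K_\alpha$. In both cases the factors have projective dimension at most $n$, and Lemma \ref{aus} gives $\pd K\le n$.
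\end{proof}

\begin{corollary}\label{upperID}
If $X$ has $\kappa$ clopen subsets, then $\ID(\cA)\le d(\kappa)$.
\end{corollary}

\begin{proof}
By Lemma \ref{aus} it is enough to consider finitely generated objects. If $\kappa$ is finite, $C$ is a finite product of fields and these objects are small. If $\kappa=\aleph_n$, apply Lemma \ref{pres} and Proposition \ref{upper}.
\end{proof}

\begin{remark}\label{error}
Let $P$ be a convergent sequence with its limit. Corollary \ref{upperID} shows that sheaves on $P^2$ have dimension at most $1$, whereas \cite[Proposition 7.3.7]{Sug} gives the value $2$. The discrepancy arises as follows. Let $E$ be the sheaf of all functions modulo locally constant ones, and $x$ the point of height two. The proof there takes the family which is $0$ at $x$ and is a non-zero germ $a_z\in E_z$ at each point $z$ of height one. It needs this family not to be congruent, modulo sections of $E$, to a family concentrated at $x$. However, the points $z$ have pairwise disjoint neighbourhoods, so a single function has the germ $a_z$ at every $z$. Subtracting the resulting section $s$ of $E$ leaves the family which is $-s_x$ at $x$ and $0$ elsewhere. The same step is used in \cite[Theorem 7.3.10]{Sug}.
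\end{remark}

\section{The Space of Closed Subgroups}

This section contains the group theory. We construct cubes in $SG$ in Theorem \ref{cube}, and then calculate $\chi$ for the closed sets which we will need.

The clopen sets $O(N,J)=\{H\in SG\mid HN=J\}$, with $N$ open and normal and $N\le J\le G$, form a basis for $SG$. So $SG$ has at most $w(G)$ clopen subsets if $G$ is infinite. For a closed subgroup $K$, let $\nu(K)$ be the number of open subgroups of $G$ containing $K$. If $K$ is an intersection of $\mu$ open subgroups, then by compactness each open subgroup containing $K$ contains an intersection of finitely many of them. Hence
\begin{equation}\label{count}
\nu(K)\text{ is finite if $\mu$ is finite, and }\nu(K)\le\mu\text{ otherwise.}
\end{equation}

\subsection{Cubes of subgroups}

Let $\kappa$ be a regular uncountable cardinal. We identify $\{0,1\}^\kappa$, in its product topology, with the set of subsets of $\kappa$. The first step is an analogue of the $\Delta$-system lemma.

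\begin{lemma}\label{delta}
Let $\cN$ be a set of at least $\kappa$ open normal subgroups of $G$. There are an open normal subgroup $L$ and members $N_\alpha\in\cN$, for $\alpha<\kappa$, such that each $N_\alpha$ is a proper subgroup of $L$ and the map $L\to\prod_{\alpha<\kappa}L/N_\alpha$ is surjective.
\end{lemma}

\begin{proof}
Consider pairs $(L,r)$, where $L$ is open and normal and at least $\kappa$ members of $\cN$ are subgroups of $L$ of index $r$. As $\kappa$ is regular and uncountable, there is such a pair with $L=G$. Choose a pair with $r$ least, and let $\cN'$ be the corresponding set of members. Clearly $r>1$. By minimality, any open normal subgroup of $G$ properly contained in $L$ contains fewer than $\kappa$ members of $\cN'$.

Suppose $N_\beta$ has been chosen for $\beta<\alpha$, and put $K_\alpha=L\cap\bigcap_{\beta<\alpha}N_\beta$. By \eqref{count}, $\nu(K_\alpha)<\kappa$. By regularity we can choose $N_\alpha\in\cN'$ lying in no open normal subgroup $L'$ of $G$ with $K_\alpha\le L'\lneq L$. Then $N_\alpha K_\alpha=L$.

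Multiplying by an element of $K_\alpha$ thus changes the coordinate in $L/N_\alpha$ arbitrarily and fixes all earlier coordinates. So $L$ maps onto every finite subproduct, and by compactness onto the whole product.
\end{proof}

\begin{theorem}\label{cube}
Let $Z\subseteq SG$ be closed with $\chi(Z)\ge\kappa$. There is a continuous injection $f\colon\{0,1\}^\kappa\to SG$ with $f^{-1}(Z)=\{\emptyset\}$. If $Z$ is invariant under conjugation, $f$ can be chosen so that its composite with $SG\to SG/G$ is injective.
\end{theorem}

\begin{proof}
\emph{Step 1: choosing coordinates.} Call a pair $(N,J)$ \emph{critical} if $O(N,J)$ misses $Z$, but $O(N',JN')$ meets $Z$ for every open normal subgroup $N'$ properly containing $N$. Given $K\notin Z$, choose $N$ maximal such that $O(N,KN)$ misses $Z$. Then $(N,KN)$ is critical. So $SG\setminus Z$ is the union of the sets $O(N,J)$ with $(N,J)$ critical, and there are at least $\kappa$ critical pairs. Each $N$ occurs in only finitely many of them.

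Lemma \ref{delta} now gives critical pairs $(N_\alpha,J_\alpha)$, for $\alpha<\kappa$, and an open normal subgroup $L$ which properly contains each $N_\alpha$ and maps onto $\prod L/N_\alpha$. There are finitely many possibilities for $J_\alpha L$. Passing to a subfamily of size $\kappa$, we may assume that $J_\alpha L=J$ is independent of $\alpha$. By criticality there is some $H\in Z$ with $HL=J$.

We will construct a continuous map $f$ such that
\begin{equation}\label{want}
f(\emptyset)=H,\qquad f(A)N_\alpha=\begin{cases}J_\alpha&\text{if }\alpha\in A,\\ HN_\alpha&\text{if }\alpha\notin A.\end{cases}
\end{equation}
This suffices. If $\alpha\in A$ then $f(A)$ lies in $O(N_\alpha,J_\alpha)$, which misses $Z$. Since $H\in Z$ we have $HN_\alpha\neq J_\alpha$, so $f(A)$ determines $A$. If $Z$ is invariant then $HN_\alpha$ is not conjugate to $J_\alpha$, so the conjugacy class of $f(A)$ determines $A$.

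\emph{Step 2: moving the elements of $H$.} Let $\Pi\le\prod G/N_\alpha$ be the group of tuples whose coordinates all have the same image in $G/L$. The natural map $q\colon G\to\Pi$ is onto, because $L$ maps onto $\prod L/N_\alpha$. A continuous surjective homomorphism of profinite groups has a continuous section, in general not a homomorphism \cite[Proposition 2.2.2]{RZ}. Let $\sigma\colon\Pi\to G$ be such a section. Consider the compact space
\[
T=\Big\{(h,(j_\alpha))\in H\times\prod_{\alpha<\kappa}J_\alpha/N_\alpha\ \Big|\ \text{every $j_\alpha$ has image $hL$ in $G/L$}\Big\}.
\]
Since $H$ and all the $J_\alpha$ have the same image in $G/L$, the projections from $T$ to $H$ and to each $J_\alpha/N_\alpha$ are onto.

For $A\subseteq\kappa$ and $t=(h,(j_\alpha))\in T$, let $\psi(A,t)\in\Pi$ have coordinate $j_\alpha$ for $\alpha\in A$ and coordinate $hN_\alpha$ for $\alpha\notin A$. Each coordinate of $\psi$ is continuous, so we obtain a continuous map
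\[
\varphi\colon\{0,1\}^\kappa\times T\to G,\qquad \varphi(A,t)=\sigma(\psi(A,t))\,\sigma(q(h))^{-1}\,h.
\]
It satisfies $q\varphi=\psi$. As $\psi(\emptyset,t)=q(h)$, it also satisfies $\varphi(\emptyset,t)=h$.

\emph{Step 3: passing to subgroups.} Let $f(A)$ be the closed subgroup generated by $\varphi(\{A\}\times T)$. The two identities for $\varphi$ and the surjectivity of the projections from $T$ give \eqref{want}.

For continuity, let $N$ be any open normal subgroup. The reduction of $\varphi$ modulo $N$ is locally constant and $T$ is compact. Hence the function $T\to G/N$ given by $t\mapsto\varphi(A,t)N$ depends on $A$ in a locally constant way. The same is then true of the subgroup $f(A)N/N$ generated by its image.
\end{proof}

\subsection{Two calculations}

Whether $K$ belongs to a given clopen subset of $SG$ depends only on $KN$, for some open normal subgroup $N$. So for each closed set $Z$ there is an intersection $D$ of at most $\chi(Z)$ open normal subgroups such that
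\begin{equation}\label{depend}
K\in Z\text{ and }K'D=KD\quad\Longrightarrow\quad K'\in Z.
\end{equation}
By \eqref{count} we have $d(\nu(D))\le d(\chi(Z))$.

\begin{lemma}\label{exists}
If $w(G)\ge\aleph_n$ with $n<\omega$, there is a closed $G$-invariant set $Z\subseteq SG$ with $\chi(Z)=\aleph_n$.
\end{lemma}

\begin{proof}
Let $K$ be the intersection of $\aleph_n$ distinct open normal subgroups $N_i$, and put $Z=SK=\bigcap SN_i$. Then $\chi(Z)\le\aleph_n$. Take $D$ as in \eqref{depend}. The trivial subgroup lies in $Z$, so $D$ does too, that is, $D\le K$. Hence $\nu(D)\ge\nu(K)\ge\aleph_n$, and so $\chi(Z)\ge\aleph_n$.
\end{proof}

Write $[H]\subseteq SG$ for the conjugacy class of $H$, a closed set. The \textbf{Frattini subgroup} $\Phi(H)$ is the intersection of the maximal proper open subgroups of $H$, with $\Phi(1)=1$. The link between Frattini subgroups and isolated points of $SG$ goes back to Gartside and Smith \cite{GS}. We need a version for all points.

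\begin{lemma}\label{frattini}
For every closed subgroup $H$ we have $d(\chi([H]))=d(\nu(\Phi(H)))$.
\end{lemma}

\begin{proof}
For an open subgroup $U$, let $W_U$ be the clopen set of subgroups having a conjugate inside $U$. For each maximal proper open subgroup $B$ of $H$, choose an open normal subgroup $N$ of $G$ with $BN\neq HN$, and put $U_B=BN$. Comparing orders in $G/N$ shows that $H\notin W_{U_B}$. We claim that
\[
[H]=\bigcap_{U\ge H}W_U\ \cap\ \bigcap_B\,(SG\setminus W_{U_B}).
\]
The left side is contained in the right. If $K$ lies in the right side, the closed sets $\{g\mid gKg^{-1}\le U\}$, for open $U\ge H$, have the finite intersection property. So some conjugate of $K$ lies in $H$. It lies in no $B$, so it equals $H$. This proves the claim. All the subgroups $U$ and $U_B$ contain $\Phi(H)$, whence $\chi([H])\le\nu(\Phi(H))$.

Conversely, take $D$ as in \eqref{depend} for $Z=[H]$. If one of two conjugate closed subgroups contains the other then they are equal, as one sees in each finite quotient. Since $HD\in[H]$, we get $D\le H$. If some $B$ did not contain $D$, then $BD=H=HD$ and so $B\in[H]$, which is impossible. Therefore $D\le\Phi(H)$, and $d(\nu(\Phi(H)))\le d(\nu(D))\le d(\chi([H]))$.
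\end{proof}

\section{Injective Dimension Calculation}

We first treat one family of spaces by hand. We then use Theorem \ref{cube} to place these spaces inside $SG$ and prove Theorem \ref{A}.

\subsection{Example case}

Let $\Omega_i$ be a discrete set of cardinality $\aleph_i$, with one-point compactification $\Omega_i^+$. Put $Y_n=\Omega_0^+\times\dots\times\Omega_n^+$. Write $\infty$ for the point with every coordinate at infinity, and $\Q_\infty=C(\{\infty\})$. The following result and its combinatorial proof are due to Aoki \cite[Section 2]{Aok}, who works over $\mathbb F_2$ and notes that other coefficients may be used.

\begin{proposition}\label{aoki}
For $0\le n<\omega$ we have $\Ext^{n+1}_{C(Y_n)}(\Q_\infty,C(Y_n))\neq0$.
\end{proposition}

\begin{proof}
The ideal $I_i\subseteq C(\Omega_i^+)$ of functions vanishing at infinity is the direct sum of the projective modules $C(\{a\})$ for $a\in\Omega_i$. The tensor product over $\Q$ of the complexes $I_i\to C(\Omega_i^+)$ is therefore a projective resolution of $\Q_\infty$ over $C(Y_n)$, of length $n+1$. Its top term is the sum of the $C(\{a\})$ for $a\in\Omega=\prod_{i\le n}\Omega_i$. The next term is the sum of the $C(\ell)$ over the clopen lines
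\[
\ell=\{a_0\}\times\dots\times\Omega_i^+\times\dots\times\{a_n\},\qquad 0\le i\le n,\quad a_j\in\Omega_j.
\]
Hence the $\Ext$ group is the space of all functions $\Omega\to\Q$ modulo the sums $u_0+\dots+u_n$ in which, on every line in direction $i$, the function $u_i$ is constant off a finite set.

Choose $E_i\subseteq\Omega_i$ such that both $E_i$ and its complement have cardinality $\aleph_i$. We show by induction that the characteristic function of $E_0\times\dots\times E_n$ is not such a sum. This is clear for $n=0$. Suppose that $n>0$ and that it equals $u_0+\dots+u_n$. There are only $\aleph_{n-1}$ lines in direction $n$, so the function $u_n(-,b)$ is independent of $b$ outside a set of size at most $\aleph_{n-1}$. Choose $b\in E_n$ and $b'\in\Omega_n\setminus E_n$ outside this set. Then $\sum_{i<n}\big(u_i(-,b)-u_i(-,b')\big)$ is the characteristic function of $E_0\times\dots\times E_{n-1}$, contrary to the inductive hypothesis.
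\end{proof}

\subsection{General case}

\begin{lemma}\label{embed}
Let $1\le n<\omega$ and let $Z\subseteq SG$ be closed with $\chi(Z)\ge\aleph_n$. There is a continuous injection $g\colon Y_n\to SG$ with $g^{-1}(Z)=\{\infty\}$. If $Z$ is $G$-invariant, $g$ can be chosen to remain injective in $SG/G$.
\end{lemma}

\begin{proof}
Identify $\kappa=\aleph_n$ with the disjoint union of $\Omega_0,\dots,\Omega_n$. Sending a point of $Y_n$ to the set of its coordinates which are not at infinity is a continuous injection $Y_n\to\{0,1\}^\kappa$, taking $\infty$ to $\emptyset$. Compose it with the map of Theorem \ref{cube}.
\end{proof}

\begin{proposition}\label{ext}
Let $\cA$ be over $SG$, and let $Z\subseteq SG$ be closed and $G$-invariant with $\chi(Z)=\aleph_n$, where $0\le n<\omega$. Put $R=C(SG/\Gamma)$ and $\overline Z=Z/\Gamma$. Then
\[
\Ext^{n+1}_\cA(C(Z),C)\cong\Ext^{n+1}_R(C(\overline Z),R)\neq0.
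\]
\end{proposition}

\begin{proof}
Pullback along $SG\to SG/\Gamma$ is an exact functor $C\otimes_R-$ from $R$-modules to $\cA$. (In the Weyl case, note that stabilisers act trivially on the stalks of a pullback.) It sends $C(\overline Z)$ to $C(Z)$. Its right adjoint is the exact functor $(-)^\Gamma$, which sends $C$ to $R$. This gives the isomorphism. The orbit map is open and closed, so $\chi(\overline Z)\le\aleph_n$. Also $\overline Z$ is not open, since $Z$ is not.

If $n=0$, the complement of $\overline Z$ is a disjoint union of non-empty clopen sets $U_1,U_2,\dots$. From the projective resolution $\bigoplus_kC(U_k)\to R$ of $C(\overline Z)$, the $\Ext$ group is the cokernel of $R\to\prod_kC(U_k)$. The function with value $k$ on $U_k$ is unbounded, so it is not in the image.

If $n\ge1$, Lemma \ref{embed} gives a closed embedding $g\colon Y_n\to SG/\Gamma$ with $g^*C(\overline Z)=\Q_\infty$. The restriction map $R\to C(Y_n)$ is onto. By Proposition \ref{upper} for ordinary sheaves on $SG/\Gamma$, we have $\pd_RC(\overline Z)\le n+1$. So $\Ext_R^{n+1}(C(\overline Z),-)$ preserves surjections, and we obtain a surjection
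\[
\Ext^{n+1}_R(C(\overline Z),R)\longrightarrow\Ext^{n+1}_R(C(\overline Z),C(Y_n))\cong\Ext^{n+1}_{C(Y_n)}(\Q_\infty,C(Y_n)).
\]
The isomorphism here is flat base change, and the target is non-zero by Proposition \ref{aoki}.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a profinite group. Each of the following categories has injective dimension $d(w(G))$:
\begin{enumerate}
\item Weyl-$G$-sheaves, $G$-sheaves on $SG$, and sheaves on $SG$;
\item rational $G$-Mackey functors;
\item modules over the rational Burnside ring $C(SG/G)$.
\end{enumerate}
This is also the injective dimension of, respectively, the constant sheaf, the rational Burnside functor, and the ring itself.
\end{theorem}

\begin{proof}
In (1) and (3) the upper bound is Corollary \ref{upperID}. Whenever $w(G)\ge\aleph_n$ with $n<\omega$, Lemma \ref{exists} and Proposition \ref{ext} show that the named object has injective dimension at least $n+1$. This is the lower bound, including when $w(G)\ge\aleph_\omega$. Part (2) is the Weyl case of (1).
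\end{proof}

\section{Projective Dimension of Mackey Functors}

Theorem \ref{cube} applies to every closed subset of $SG$, and in particular to the support of any section. We use this to prove Theorems \ref{B} and \ref{C}. Throughout this section $\cA$ is over $SG$.

\begin{proposition}\label{lower}
For every object $M$ of $\cA$ and every $m\in M$ we have $\pd M\ge d(\chi(\supp m))$.
\end{proposition}

\begin{proof}
Suppose $\chi(\supp m)\ge\aleph_n$ with $n<\omega$. By Lemma \ref{proj} it suffices to show that the $C$-module $M$ has projective dimension at least $n+1$. For $n=0$ this holds because elements of projective modules have clopen support.

For $n\ge1$, take $g\colon Y_n\to SG$ from Lemma \ref{embed} with $Z=\supp m$. The element $1\otimes m$ of $g^*M$ has support $\{\infty\}$, so it generates a copy of $\Q_\infty$. This copy is a summand: a retraction is given by passing to the stalk at $\infty$ and applying a linear functional which takes the germ of $1\otimes m$ to $1$. Since $g^*$ preserves projective resolutions, Proposition \ref{aoki} gives
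\[
\pd_CM\ \ge\ \pd_{C(Y_n)}g^*M\ \ge\ \pd_{C(Y_n)}\Q_\infty\ \ge\ n+1.\qedhere
\]
\end{proof}

Combining this with Lemma \ref{pres} gives the following.

\begin{corollary}\label{coherent}
If $\pd M\le n+1$, where $0\le n<\omega$, then every $\aleph_n$-generated subobject of $M$ is $\aleph_n$-presented. Hence any map to $M$ from an $\aleph_n$-generated object has $\aleph_n$-generated kernel.
\end{corollary}

\begin{theorem}\label{filt}
Let $0\le n<\omega$. An object $M$ of $\cA$ satisfies $\pd M\le n+1$ if and only if it has a filtration with $\aleph_n$-presented factors.
\end{theorem}

\begin{proof}
Such a filtration gives $\pd M\le n+1$ by Proposition \ref{upper} and Lemma \ref{aus}.

Conversely, suppose $\pd M\le n+1$. Then $M$ has a resolution $F=(F_{n+1}\to\dots\to F_0)$ with $F_{n+1}$ projective and the other terms free. By the Eilenberg swindle there is a free object $E$ with $F_{n+1}\oplus E$ free. Adding the identity map of $E$ in degrees $n+1$ and $n$, we may assume that all terms are free. Fix a decomposition of each term into small objects, and let $\Sigma$ index all these summands. For $\Lambda\subseteq\Sigma$ write $F_\Lambda$ for the corresponding graded subobject.

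Call $\Lambda$ \emph{good} if $F_\Lambda$ is a subcomplex and $F/F_\Lambda$ has no homology in positive degrees. By the long exact sequence, the second condition says that $F_\Lambda$ has no homology in positive degrees and that $H_0(F_\Lambda)\to M$ is injective. In that case write $M_\Lambda$ for the image. The empty set is good. The union of a chain of good sets is good, and corresponds to the union of their subobjects. By transfinite recursion it is enough to enlarge any good $\Lambda\neq\Sigma$ to a strictly bigger good set so that the resulting factor of $M$ is $\aleph_n$-presented.

The complex $F'=F/F_\Lambda$ is a free resolution of $M'=M/M_\Lambda$, with summands indexed by $\Sigma\setminus\Lambda$. So $\pd M'\le n+1$, and Corollary \ref{coherent} applies to $M'$ and to each term of $F'$. It follows that if $\Theta\subseteq\Sigma\setminus\Lambda$ has size at most $\aleph_n$, the cycles of the augmented complex $F'\to M'$ which lie in $F'_\Theta$ form an $\aleph_n$-generated object. The augmented complex is exact, and any element involves only finitely many summands. So there is a set $\Theta^+\supseteq\Theta$ of size at most $\aleph_n$ such that all these cycles lie in $\partial F'_{\Theta^+}$, and such that $\partial F'_\Theta\subseteq F'_{\Theta^+}$.

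Start with a singleton $\Theta_0\subseteq\Sigma\setminus\Lambda$, put $\Theta_{k+1}=\Theta_k^+$, and let $\Theta=\bigcup_{k<\omega}\Theta_k$. Then $F'_\Theta$ is a subcomplex with no homology in positive degrees, and $H_0(F'_\Theta)$ injects into $M'$. Hence $F'/F'_\Theta=F/F_{\Lambda\cup\Theta}$ has no homology in positive degrees, so $\Lambda\cup\Theta$ is good. The factor $M_{\Lambda\cup\Theta}/M_\Lambda\cong H_0(F'_\Theta)$ is $\aleph_n$-presented, as $|\Theta|\le\aleph_n$.
\end{proof}

\begin{corollary}\label{fg}
If $M$ is finitely generated and $\rho$ is the least number of relations in a presentation of $M$ on finitely many generators, then $\pd M=d(\rho)$.
\end{corollary}

\begin{proof}
Such an object is projective exactly when it is small, that is, finitely presented. By Proposition \ref{upper} and Corollary \ref{coherent}, $\pd M\le n+1$ exactly when $M$ is $\aleph_n$-presented.
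\end{proof}

\begin{theorem}\label{simple}
Let $\cA$ be the category of Weyl-$G$-sheaves or of $G$-sheaves on $SG$. If $M\neq0$ has zero stalks outside $[H]$, then $\pd M=d(\nu(\Phi(H)))$. Every simple object is of this form for some $H$.
\end{theorem}

\begin{proof}
Put $\delta=d(\nu(\Phi(H)))$, which equals $d(\chi([H]))$ by Lemma \ref{frattini}. Let $m\neq0$ be an element of an object with zero stalks outside $[H]$. It is fixed by an open normal subgroup $N$, so $\supp m$ is a non-empty union of some of the finitely many $N$-orbits in $[H]$, each of which is closed. Thus $\supp m$ is the intersection of $[H]$ with a clopen set, and $[H]$ is a finite union of translates of $\supp m$. It follows that $d(\chi(\supp m))=\delta$. Proposition \ref{lower} now gives $\pd M\ge\delta$.

For the reverse inequality we may assume that $M$ is finitely generated, by Lemma \ref{aus}. If $\delta=n+1$ with $0\le n<\omega$, apply Lemma \ref{pres} and Proposition \ref{upper}. If $\delta=0$, then $H$ is an open subgroup and $[H]$ is a finite clopen set. So $C([H])$ is both a finite product of fields and a direct factor of $C$, and $M$ is small.

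Finally, an object with non-zero stalks on two different conjugacy classes is split by an idempotent of $C(SG/G)$ separating them, so it is not simple.
\end{proof}

\section{Consequences and Examples}

We finish by returning to $G$-spectra and to the Cantor--Bendixson rank. A \textbf{ghost} is a map in the homotopy category of rational $G$-spectra which is zero on all homotopy Mackey functors.

\begin{corollary}\label{spectra}
Let $G$ be a profinite group.
\begin{enumerate}
\item Every rational $G$-spectrum is a wedge of suspensions of Eilenberg--Mac Lane spectra if and only if $G$ is second countable.
\item For an integer $k\ge1$, there is a non-zero composite of $k$ ghosts if and only if $k\le d(w(G))$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Chapter 3]{Sug} or \cite{BSs} we may work in the derived category of rational Mackey functors, where homotopy Mackey functors become homology.

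(1) If $G$ is second countable, the dimension is at most $1$ and so every complex is isomorphic to its homology. Otherwise there is a non-zero class $\xi\colon M\to\Sigma^2M'$ in some $\Ext^2$ group. The map from the fibre of $\xi$ to $M$ is an isomorphism on $H_0$. If the fibre split, this map would have a section, forcing $\xi=0$.

(2) A non-zero class in $\Ext^k$ is a product of $k$ classes in $\Ext^1$, each of which is a ghost. For the converse we recall the standard argument, as in \cite{Chr}, that a composite of $j+1$ ghosts out of $E$ vanishes if $\pd H_*E\le j$. Choose a map $P\to E$ which is onto in homology, where $P$ is a complex of projectives with zero differential. Every ghost out of $E$ vanishes on $P$. If $j=0$ we can take $P\simeq E$. If $j>0$, the first ghost factors through the cofibre $E'$, and $\pd H_*E'\le j-1$. The resulting map out of $E'$, followed by the other $j$ ghosts, is a composite of $j$ ghosts, so it vanishes by induction.
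\end{proof}

\begin{corollary}\label{cb}
If $G$ is infinite and $SG$ has non-zero Cantor--Bendixson rank, then the category of Weyl-$G$-sheaves has injective dimension exactly $1$.
\end{corollary}

\begin{proof}
There is an isolated point $H$, so $[H]$ is clopen. By Lemma \ref{frattini}, $\Phi(H)$ is open in $G$. Any finite set generating $H$ modulo $\Phi(H)$ generates $H$ topologically. So $H$ is open and finitely generated, and hence $G$ is finitely generated. Thus $w(G)=\aleph_0$, and Theorem \ref{main} applies.
\end{proof}

\begin{example}
For distinct primes $p_1,\dots,p_n$ with $n\ge1$, the group $\Z_{p_1}\times\dots\times\Z_{p_n}$ has a scattered space of subgroups of rank $n+1$. Its algebraic model has dimension $1$, and not $n$ as stated at the end of \cite{Sug}. The dimension is also $1$ for the Morava stabiliser groups and for the absolute Galois group of $\Q$.
\end{example}

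\begin{example}
The space $S\widehat\Z\cong\prod_pS\Z_p$ is perfect, and the dimension for $\widehat\Z$ is $1$. For $G=(\Z/2)^{\aleph_n}$ all Frattini subgroups are trivial, so $SG$ is again perfect, and the dimension is $n+1$. Thus every positive integer occurs in the case where the dimension was conjectured to be infinite. The conjectured value is correct precisely when $w(G)\ge\aleph_\omega$. For $G=(\Z/2)^{2^{\aleph_0}}$, the dimension is $2$ if and only if the continuum hypothesis holds.
\end{example}

\begin{example}\label{spaces}
For general spaces, rank and weight together do not determine the dimension. Let $X$ be an infinite scattered profinite space of finite rank $r$ and weight $\kappa$, and let $k$ be the injective dimension of sheaves on $X$. The skyscraper sheaf at a non-isolated point is not projective. Together with Corollary \ref{upperID} and the upper bound $k\le r-1$ of \cite[Proposition 7.3.2]{Sug}, which Remark \ref{error} does not affect, this gives
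\[
1\le k\le\min\{r-1,\,d(\kappa)\}.
\]
Every triple $(r,\kappa,k)$ satisfying these inequalities occurs. Take the disjoint union of $Y_{k-1}$, of $Y_0^{\,r-1}$, and of the one-point compactification of a discrete set of size $\kappa$. These pieces have ranks $k+1$, $r$, $2$ and weights $\aleph_{k-1}$, $\aleph_0$, $\kappa$. By the inequalities above and Proposition \ref{aoki}, their dimensions are $k$, $1$, $1$.
\end{example}

\end{document}
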